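\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Hn}{\mathbb{H}_n}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\calv}{\mathcal{V}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\ra}{\rightarrow}
\newcommand{\we}{\wedge}

\begin{document}

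\title[Pansu pullback of the Rumin complex]{Pansu pullback of the Rumin complex by induction on the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kleiner, M\"uller and Xie that a $W^{1,p}_{\loc}$-mapping of the Heisenberg group $\Hn$, $p>2n+2$, induces a chain mapping of Rumin complexes. The mapping is never smoothed. The argument is an induction on the degree, based on Taylor's formula and the Poincar\'e lemma.

By a separate argument, also without smoothing the mapping, we recover their companion theorem on the ideal $\J^*$ in general Carnot groups.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note concerns the behavior of differential forms under Sobolev mappings between Carnot groups. In $\R^n$, pullback by such mappings commutes with the exterior derivative \cite{Res}. Kleiner, M\"uller and Xie \cite{KMX} found the counterpart of this fact for Heisenberg groups, where the de Rham complex has to be replaced by Rumin's. Our purpose is to give a direct proof of their theorem. Background may be found in \cite{KMX1}, and a recent application in \cite{PT}.

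Let $G$ be a Carnot group with Lie algebra $\fg=\oplus_jV_j$. We write $N$ for its dimension and $\nu$ for its homogeneous dimension, and call a $1$-form {\bf vertical} if it vanishes on $V_1$. For $U\subset G$ open, the vertical $1$-forms and their exterior derivatives generate an ideal $\I^*U\subset\Om^*U$. Its annihilator under the wedge product is denoted $\J^*U$. Both ideals are preserved by $d$.

A $W^{1,p}_{\loc}$-mapping $f:U\ra G'$ into a second Carnot group, with $p>\nu$, has a Pansu differential $D_Pf(x)$ at almost every point \cite{Pan,Vod03}. Trivializing forms by left translation, one defines the {\bf Pansu pullback} by
$$
f_P^*\al(x)=D_Pf(x)^*\big[\al(f(x))\big]\,.
$$

For $G=\Hn$ we have $N=2n+1$ and $\nu=2n+2$. The {\bf Rumin complex} \cite{Rum} consists of the spaces
$$
\calr^kU=\Om^kU/\I^kU\quad(k\leq n)\,,\qquad \calr^kU=\J^kU\quad(k>n)\,.
$$
Its differential $d_c$ is induced by $d$, with the proviso that in degree $n$ one must use a representative whose exterior derivative lies in $\J^{n+1}U$. Rumin showed that this gives a well-defined differential operator, which has order two in degree $n$. We write $\calr^*_cU$ for the compactly supported elements. The distributional complex $\calr^*_{\cald'}U$ is defined by duality with $\calr^*_cU$, using wedge product and integration.

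\begin{theorem}[\cite{KMX}]
\label{thm_rumin}
Suppose $U\subset\Hn$ is open, $p>2n+2$, and $f\in W^{1,p}_{\loc}(U,\Hn)$. Then $f_P^*:\calr^*\Hn\ra\calr^*_{\cald'}U$ is a chain mapping. That is, for $0\leq k\leq 2n$, $\al\in\calr^k\Hn$ and $\eta\in\calr^{2n-k}_cU$,
\begin{equation}
\label{eqn_main}
\int_Uf_P^*\al\we d_c\eta=(-1)^{k+1}\int_Uf_P^*d_c\al\we\eta\,.
\end{equation}
\end{theorem}

In \cite{KMX} this is deduced from the Pullback Theorem of \cite{KMX1}, which carries the analytic work. There $f$ is smoothed using a center of mass. The smoothed mappings are in general not contact, and an approximation theorem identifies the weight components of their pullbacks that converge. The extensions in \cite{KMX2,KMX3} rest on the same method. Earlier special cases, also based on smoothing $f$, are due to Dairbekov \cite{Dai} and Vodopyanov \cite{Vod07}. The direct arguments in \cite{Can,LBT} apply to smooth mappings.

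The proof given here runs as follows. Closed forms of degree $k\geq1$ are exact, so the theorem in degree $k-1$ shows that their pullbacks are closed. When computing $d_cf_P^*\al$ near a point $x$, we may therefore subtract any closed form from $\al$. We subtract the terms of the Taylor expansion at $f(x)$ whose degree is less than the order of $d_c$; these are closed by homogeneity. The remainder is small enough to have a limit under blow-up at $x$. In the limit $f$ becomes the homomorphism $D_Pf(x)$, for which the theorem is clear. All degrees, including the middle one, are handled at once. Beyond continuity and the Pansu differentiability needed to state the theorem, we use only the usual $L^p$ bound on difference quotients of $f$.

These devices have classical models. Induction on the degree is familiar from the weak continuity of minors \cite{Bal,Res}, and subtracting a Taylor polynomial because it has a primitive is the idea of Goursat's proof of Cauchy's theorem. Identifying a distribution by testing against rescaled bump functions is also standard; compare the uniqueness part of the reconstruction theorem in \cite{Hai}. Blowing up $f$ under an integral sign is a step that we share with \cite{KMX1}.

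The other theorem of \cite{KMX} concerns arbitrary Carnot groups. Let $\Theta$ be the wedge product of a basis of the left invariant vertical $1$-forms on $G$, and define $\Theta'$ likewise on $G'$.

\begin{theorem}[\cite{KMX}]
\label{thm_j}
Assume that $\Phi^*\Theta'$ is a multiple of $\Theta$ whenever $\Phi:G\ra G'$ is a graded homomorphism. If $U\subset G$ is open, $p>\nu$ and $f\in W^{1,p}_{\loc}(U,G')$, then $df_P^*\al=f_P^*d\al$ in the sense of distributions for all $\al\in\J^*G'$.
\end{theorem}

Theorem~\ref{thm_rumin} is proved in Section~\ref{sec_rumin}. For completeness we prove Theorem~\ref{thm_j} in Section~\ref{sec_j}, again from difference quotients. The two sections are independent of each other.

\section{Preliminaries}
\label{sec_prelim}

In this section we fix notation and record the estimate for difference quotients.

On any Carnot group, $\de_r$ denotes the dilations and $|y|=d_{CC}(e,y)$ the Carnot--Carath\'eodory distance to the identity. We fix a left invariant volume form on $G$ and use it to identify $N$-forms with functions. The associated measure is invariant under left and right translations and under inversion. Let $B\subset G$ be the unit ball, choose $\rho\in C_c^\infty(B)$ with $\int\rho=1$, and define $\rho_{x,r}$ by
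$$
\rho_{x,r}(x\de_ry)=r^{-\nu}\rho(y)\,.
$$

As usual, $f\in W^{1,p}_{\loc}(U,G')$ means that the functions $u_z=d_{CC}(z,f(\cdot))$, $z\in G'$, lie in $L^p_{\loc}$, and that their distributional horizontal gradients satisfy $\|\nabla_Hu_z\|\leq g$ for one function $g\in L^p_{\loc}(U)$. We may assume $p<\infty$. For $p>\nu$ the mapping $f$ has a continuous representative, which is Pansu differentiable almost everywhere \cite{Vod03}: for a.e.\ $x$ the rescalings
$$
f_{x,r}(y):=\de_{1/r}\big(f(x)^{-1}f(x\de_ry)\big)
$$
converge locally uniformly, as $r\ra0$, to a graded homomorphism $\Phi_x=D_Pf(x)$. We use the same symbol for a homomorphism and its derivative at $e$, and write $\|\Phi\|$ for the norm of $\Phi|_{V_1}$.

\begin{lemma}
\label{lem_quotients}
For every compact $K\subset U$ there are $C,r_0>0$ such that
$$
\Big(\int_K|f_{x,r}(y)|^p\,dx\Big)^{1/p}\leq C|y|\qquad\text{whenever }\ r|y|\leq r_0\,.
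$$
Moreover, $x\mapsto\|\Phi_x\|$ belongs to $L^p_{\loc}(U)$.
\end{lemma}

\begin{proof}
Choose $r_0$ so that the closed $r_0$-neighborhood $K'$ of $K$ lies in $U$. Let $\kappa$ be a unit speed geodesic from $e$ to $\de_ry$. For a.e.\ $x\in K$,
$$
|u_z(x\de_ry)-u_z(x)|\leq\int_0^{r|y|}\|\nabla_Hu_z\|(x\kappa(s))\,ds\leq\int_0^{r|y|}g(x\kappa(s))\,ds\,.
$$
Here the first inequality is clear for smooth functions and extends to Sobolev functions by density. The supremum of the left side over a countable dense set of $z$ is $r|f_{x,r}(y)|$. Minkowski's inequality and right invariance of the measure give the estimate with $C=\|g\|_{L^p(K')}$. For the last assertion apply Fatou's lemma with $y=\exp X$, where $X$ runs through a basis of $V_1$.
\end{proof}

We will pass to limits by {\bf Vitali's theorem}: on a finite measure space, a sequence which converges in measure and is bounded in $L^s$ for some $s>1$ converges in $L^1$.

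\section{Pansu pullback and closed Rumin forms}
\label{sec_rumin}

In this section we recall four properties of smooth Rumin forms, derive a Taylor formula, and then prove Theorem~\ref{thm_rumin}.

\subsection*{Smooth Rumin forms}
The facts in this subsection go back to \cite{Rum}; we include the short verifications. Let $\theta$ be a left invariant contact form on $\Hn$, so that $\I^*$ is generated by $\theta$ and $d\theta$. We regard elements of $\calr^kU$ as smooth functions $U\ra E^k$, where $E^k$ is the finite dimensional space of left invariant elements of $\calr^k\Hn$.

\medskip
\noindent{\bf (R1)} {\em If $\be\in\calr^kU$ and $\eta\in\calr_c^{2n-k}U$, then $\int\be\we d_c\eta=(-1)^{k+1}\int d_c\be\we\eta$.}

This is Stokes' theorem, applied to the representatives used to define $d_c$. These are constructed locally, so the one for $\eta$ can be taken to have compact support.

\medskip
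\noindent{\bf (R2)} {\em Pullback by a left translation, or by a graded homomorphism $\Phi:\Hn\ra\Hn$, acts on $\calr^*\Hn$ and commutes with $d_c$.}

Such a map pulls $\theta$ back to $\lambda\theta$ for a constant $\lambda$, so it preserves $\I^*$. It preserves $\J^*$ if $\lambda\neq0$, and kills $\J^*$ if $\lambda=0$, because elements of $\J^*$ are divisible by $\theta$. Since it commutes with $d$, it commutes with $d_c$.

\medskip
Put $w_k=k$ for $k\leq n$ and $w_k=k+1$ for $k>n$. As $\lambda$ is quadratic in $\Phi|_{V_1}$, the action of $\Phi^*$ on $E^k$ is given by homogeneous polynomials of degree $w_k$ in $\Phi|_{V_1}$. In particular $f_P^*\al\in L^{1}_{\loc}$ for all $\al\in\calr^*\Hn$, by Lemma~\ref{lem_quotients}. Also $\de_r^*=r^{w_k}$ on $E^k$, so (R2) gives the following scaling rule.

\medskip
\noindent{\bf (R3)} {\em Let $m=w_{k+1}-w_k$, so that $m=2$ if $k=n$ and $m=1$ otherwise. For $\al\in\calr^k\Hn$, $q\in\Hn$ and $r>0$, the differential of $z\mapsto\al(q\de_rz)$ is $z\mapsto r^m(d_c\al)(q\de_rz)$.}

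\medskip
\noindent{\bf (R4)} {\em If $k\geq1$, every $d_c$-closed $\al\in\calr^k\Hn$ is $d_c$-exact.}

Recall from symplectic linear algebra that, modulo $\theta$, multiplication by $d\theta$ from $j$-forms to $(j+2)$-forms is injective for $j\leq n-1$ and surjective for $j\geq n-1$. We first find a $d$-closed representative $\tilde\al$. For $k\geq n$ it exists by definition. For $k<n$, adding a multiple of $\theta$ to any representative, we can arrange that $d\tilde\al=\theta\we\be$. Then $d\theta\we\be\equiv0$ modulo $\theta$, so $d\tilde\al=0$ by injectivity. Now $\tilde\al=d\om$ by the Poincar\'e lemma. If $k\leq n+1$, the class of $\om$ is a primitive of $\al$. If $k>n+1$, surjectivity lets us subtract a form $d(\theta\we\ga)$ from $\om$ so that $\theta\we\om=0$. Then $d\theta\we\om=\theta\we\al=0$, so $\om\in\J^{k-1}$.

\subsection*{Taylor expansion}
Fix $0\leq k\leq 2n$ and $\al\in\calr^k\Hn$, and let $m$ be as in (R3).

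\begin{lemma}
\label{lem_taylor}
There are forms $\ga_q,\be_{q,r}\in\calr^k\Hn$, with $\be_{q,r}(z)$ smooth in $(q,r,z)\in\Hn\times[0,\infty)\times\Hn$, such that
\begin{equation}
\label{eqn_taylor}
(\al-\ga_q)(q\de_rz)=r^m\be_{q,r}(z)
\end{equation}
and the following hold.
\begin{enumerate}
\item $d_c\ga_q=0$, and $d_c\be_{q,0}$ is constant, with value $d_c\al(q)$.
\item $\|\be_{q,r}(z)\|\leq C_R|z|^m$ whenever $|q|\leq R$ and $r|z|\leq R$.
\end{enumerate}
\end{lemma}

\begin{proof}
In exponential coordinates $\de_rz$ is a polynomial in $(r,z)$. Taylor's formula in the single variable $r$ therefore gives
$$
\al(q\de_rz)=\sum_{j<m}r^ja_{q,j}(z)+r^m\be_{q,r}(z)
$$
with all terms smooth. Apply $d_c$ in the variable $z$. By (R3) the left side becomes $r^m(d_c\al)(q\de_rz)$. Comparing powers of $r$, we get $d_ca_{q,j}=0$ and $d_c\be_{q,0}\equiv d_c\al(q)$.

Since $\de_r\de_s=\de_{rs}$, uniqueness of the expansion gives
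$$
a_{q,j}(\de_sz)=s^ja_{q,j}(z)\,,\qquad\be_{q,r}(\de_sz)=s^m\be_{q,rs}(z)\,.
$$
By the first identity, the closed form $\ga_q(z):=\sum_{j<m}a_{q,j}(q^{-1}z)$ satisfies \eqref{eqn_taylor}. The second reduces (2) to the case $|z|=1$, where it holds by compactness.
\end{proof}

\subsection*{The induction}

\begin{proof}[Proof of Theorem~\ref{thm_rumin}]
Fix $k$, and assume that \eqref{eqn_main} holds in lower degrees. Then
\begin{equation}
\label{eqn_closed}
\int_Uf_P^*\ga\we d_c\eta=0\quad\text{for all closed $\ga\in\calr^k\Hn$ and all $\eta\in\calr_c^{2n-k}U$.}
\end{equation}
Indeed, if $k=0$ then $\ga$ is constant and (R1) applies. If $k\geq1$ then $\ga=d_c\om$ by (R4), and we apply \eqref{eqn_main} to $\om$ and the closed test form $d_c\eta$.

Now let $\al\in\calr^k\Hn$ be arbitrary. By linearity we may take $\eta=\varphi\tau$, with $\varphi\in C_c^\infty(U)$ and $\tau\in E^{2n-k}$. For $x\in K:=\spt\varphi$ and small $r>0$ put
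$$
I_r(x):=\int_Uf_P^*\al\we d_c(\rho_{x,r}\tau)\,.
$$
The mollifications
$$
\int\varphi(x)\rho_{x,r}(\cdot)\,dx=\int\varphi(\,\cdot\;\de_ry^{-1})\rho(y)\,dy
$$
converge to $\varphi$ in $C_c^\infty(U)$. Hence, by Fubini's theorem,
\begin{equation}
\label{eqn_average}
\int_Uf_P^*\al\we d_c\eta=\lim_{r\ra0}\int_K\varphi(x)I_r(x)\,dx\,.
\end{equation}

By \eqref{eqn_closed} we may replace $\al$ by $\al-\ga_{f(x)}$ in the definition of $I_r(x)$. Write the variable of integration as $x\de_ry$. Since $f(x\de_ry)=f(x)\de_rf_{x,r}(y)$, and since the degrees $k$ and $2n-k$ have the same $m$, we get from \eqref{eqn_taylor} and (R3) that
\begin{align*}
(\al-\ga_{f(x)})(f(x\de_ry))&=r^m\be_{f(x),r}(f_{x,r}(y))\,,\\
d_c(\rho_{x,r}\tau)(x\de_ry)&=r^{-\nu-m}d_c(\rho\tau)(y)\,.
\end{align*}
The change of variable has Jacobian $r^\nu$, so all powers of $r$ cancel:
\begin{equation}
\label{eqn_rescaled}
I_r(x)=\int_B\Phi_{x\de_ry}^*\big[\be_{f(x),r}(f_{x,r}(y))\big]\we d_c(\rho\tau)(y)\,dy\,.
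\end{equation}

Consider the integrand as a function of $(x,y)\in K\times B$, and let $r\ra0$. We have $f_{x,r}(y)\ra\Phi_x(y)$ almost everywhere. Also $\Phi_{x\de_ry}\ra\Phi_x$ in measure, because right translation is continuous in $L^p$. So the integrand converges in measure to $\big(\Phi_x^*\be_{f(x),0}\we d_c(\rho\tau)\big)(y)$, where $\Phi_x^*$ is now ordinary pullback by the smooth map $\Phi_x$.

Since $f$ is continuous, $|f(x)|$ and $r|f_{x,r}(y)|$ stay bounded. By Lemma~\ref{lem_taylor}(2) the absolute value of the integrand is at most
$$
C\,\|\Phi_{x\de_ry}\|^{w_k}\,|f_{x,r}(y)|^m\,.
$$
By Lemma~\ref{lem_quotients} and H\"older's inequality, this is bounded in $L^{s}(K\times B)$ for $s=p/(w_k+m)$. Here $s>1$, because $w_k+m=w_{k+1}\leq2n+2$. By Vitali's theorem, $I_r$ converges in $L^1(K)$ to
$$
I_0(x):=\int_B\Phi_x^*\be_{f(x),0}\we d_c(\rho\tau)\,.
$$

The forms in this last integral are smooth. Using (R1), (R2), Lemma~\ref{lem_taylor}(1) and $\int\rho=1$, we find
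$$
I_0(x)=(-1)^{k+1}\int_B\Phi_x^*d_c\be_{f(x),0}\we\rho\tau=(-1)^{k+1}(f_P^*d_c\al)(x)\we\tau\,.
$$
Substituting in \eqref{eqn_average} gives \eqref{eqn_main}.
\end{proof}

\begin{remark}
The feature of $\Hn$ that makes the induction work is that dilations act on each $E^k$ by a scalar. This fails in general Carnot groups, and so does the conclusion; see \cite{LBT} for examples.
\end{remark}

\section{Pansu pullback and group cocycles}
\label{sec_j}

In this section we prove Theorem~\ref{thm_j}. The complex $\J^*$ is not exact, so the induction is not available. Instead we integrate a closed form to a group cocycle, which can be composed with any continuous mapping, and average over the domain. Averaged pullbacks of cocycles and forms appear in the large scale geometry of nilpotent groups \cite{Sha,AY}; here they are used at small scales.

\subsection*{Cochains and forms}
Let $\La^k\fg$ denote the left invariant $k$-forms on $G$. A left invariant form $\si$ has {\bf weight} $w$ if $\de_r^*\si=r^w\si$. The exterior derivative and pullback by graded homomorphisms preserve weight. The weights occurring in $\La^k\fg$ are at most $\nu-1$ if $k<N$, while $\La^N\fg$ has weight $\nu$. In particular $d\La^{N-1}\fg=\{0\}$.

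A {\bf $k$-cochain} on $G$ is a continuous function on $G^{k+1}$. It is {\bf invariant} if it is unchanged by simultaneous left translation of its arguments. Its coboundary is
$$
\partial b(y_0,\ldots,y_{k+1})=\sum_i(-1)^ib(y_0,\ldots,\widehat{y_i},\ldots,y_{k+1})\,.
$$
A smooth $k$-cochain $b$ determines a $k$-form $\calv b$: differentiate once in each of $y_1,\ldots,y_k$, restrict to the diagonal, and antisymmetrize, so that
$$
\calv(a_0\otimes\cdots\otimes a_k)=a_0\,da_1\we\cdots\we da_k\,.
$$
The operator $\calv$ commutes with smooth pullbacks and satisfies $\calv\partial=d\calv$, as one checks on such products. The next lemma is the classical integration of Lie algebra cocycles \cite{vE,Hou}.

\begin{lemma}
\label{lem_cocycle}
Let $\si\in\La^k\fg'$ be closed and of weight $w$. There is an invariant $k$-cochain $c$ on $G'$ with $\partial c=0$ and $\calv c=\si$, which is a polynomial in exponential coordinates and satisfies
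$$
c(\de_rq_0,\ldots,\de_rq_k)=r^wc(q_0,\ldots,q_k)\,.
$$
\end{lemma}

\begin{proof}
Define $\Delta(q_0,\ldots,q_k):[0,1]^k\ra G'$ recursively by $\Delta(q_0)=q_0$ and
$$
\Delta(q_0,\ldots,q_k)(s_1,s')=q_0\exp\Big(s_1\log\big(q_0^{-1}\Delta(q_1,\ldots,q_k)(s')\big)\Big)\,,
$$
and let $c(q_0,\ldots,q_k)$ be the integral of $\si$ over this cube. The construction commutes with left translations and dilations. So $c$ is smooth, invariant and homogeneous, and hence a polynomial.

The face $s_i=1$ of $\Delta(q_0,\ldots,q_{k+1})$ is obtained by omitting $q_{i-1}$, the face $s_{k+1}=0$ by omitting $q_{k+1}$, and the other faces are degenerate. Thus $\partial c=0$ by Stokes' theorem. To first order in $v_1,\ldots,v_k\in\fg'$, the cube $\Delta(e,\exp v_1,\ldots,\exp v_k)$ parametrizes the affine simplex with vertices $0,v_1,\ldots,v_k$. The integral of $\si$ over it is therefore $\si(v_1,\ldots,v_k)/k!$ plus terms of higher order, which gives $\calv c=\si$.
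\end{proof}

\subsection*{Averaging}

\begin{proof}[Proof of Theorem~\ref{thm_j}]
We have to show that for $k<N$, $\al\in\J^kG'$ and $\eta\in\Om_c^{N-k-1}U$,
\begin{equation}
\label{eqn_j}
\int_Uf_P^*d\al\we\eta+(-1)^k\int_Uf_P^*\al\we d\eta=0\,.
\end{equation}

We begin with some reductions. We may take $\al=\psi\si$, with $\psi\in C^\infty(G')$ and $\si\in\J^kG'$ left invariant. Any such $\si$ is divisible by $\Theta'$, so it has weight $w=k+\nu'-N'$, where $N'$ and $\nu'$ are the dimension and homogeneous dimension of $G'$. Then $d\si\in\J^{k+1}G'$ has both weight $w$ and weight $w+1$, so $d\si=0$. We may assume $w+1\leq\nu$, since otherwise $f_P^*\si=0$.

Every graded homomorphism $\Phi$ pulls $\J^*G'$ back into $\J^*G$. Indeed, if $\Phi^*\Theta'=0$ then $\Phi^*$ kills $\J^*G'$. If not, the hypothesis shows that every left invariant vertical $1$-form on $G$ is the pullback of one on $G'$. Hence \eqref{eqn_j} is trivial for $\eta\in\I^*U$, and we may take $\eta=\varphi\tau$, with $\varphi\in C_c^\infty(U)$ and $\tau$ a product of left invariant $1$-forms of weight one. Note that $d\tau=0$.

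Let $K\subset U$ be a compact neighborhood of $\spt\varphi$, and put $h=\varphi\cdot(\psi\circ f)$. For $x\in K$, bounded $y$ and small $r$, the quotients $h_{x,r}(y)=(h(x\de_ry)-h(x))/r$ are bounded by $C(|y|+|f_{x,r}(y)|)$. For a.e.\ $x$ they converge to a graded homomorphism $\ell_x:G\ra\R$. By the chain rule, $d\ell_x$ agrees with $(\varphi f_P^*d\psi+(\psi\circ f)d\varphi)(x)$ modulo vertical forms. The left side of \eqref{eqn_j} therefore equals $\xi\we\tau$, where
$$
\xi:=\int_Kd\ell_x\we\Phi_x^*\si\,dx\in\La^{k+1}\fg\,.
$$
It suffices to prove that $\xi\in d\La^k\fg$, for then $\xi\we\tau\in d\La^{N-1}\fg=\{0\}$.

Replace $f$ by a continuous mapping $G\ra G'$ which agrees with it near $K$. With $c$ as in Lemma~\ref{lem_cocycle}, define
$$
b_r(y_0,\ldots,y_k):=r^{-w-1}\int_Gh(x\de_ry_0)\,c\big(f(x\de_ry_0),\ldots,f(x\de_ry_k)\big)\,dx\,.
$$
This cochain is invariant, because the measure is right invariant. Since $c$ is an invariant homogeneous cocycle, for bounded $y_0,\ldots,y_{k+1}$ and small $r$ we have
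$$
\partial b_r=\int_K\big(h_{x,r}(y_1)-h_{x,r}(y_0)\big)\,c\big(f_{x,r}(y_1),\ldots,f_{x,r}(y_{k+1})\big)\,dx\,.
$$
By homogeneity $|c(q_0,\ldots,q_k)|\leq C\max_i|q_i|^w$. So Lemma~\ref{lem_quotients} bounds the integrand in $L^{p/(w+1)}(K)$. By Vitali's theorem, $\partial b_r$ converges pointwise and locally boundedly to
$$
a:=\int_K\big(\ell_x(y_1)-\ell_x(y_0)\big)\,c(\Phi_xy_1,\ldots,\Phi_xy_{k+1})\,dx\,.
$$
This integrand is a polynomial in the $y_i$ whose coefficients are integrable in $x$. It is the coboundary of $\ell_x(y_0)c(\Phi_xy_0,\ldots,\Phi_xy_k)$, so $\calv$ sends it to $d(\ell_x\Phi_x^*\si)=d\ell_x\we\Phi_x^*\si$. Thus $a$ is smooth and $\calv a=\xi$.

Finally, for any $j$-cochain $b$ let
$$
S_\eps b(y_0,\ldots,y_j):=\int b(v_0,\ldots,v_j)\prod_i\rho_{y_i,\eps}(v_i)\,dv_0\cdots dv_j\,.
$$
The operator $S_\eps$ produces smooth cochains, preserves invariance, and commutes with $\partial$. For fixed $\eps$, dominated convergence gives
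$$
\calv S_\eps a=\lim_{r\ra0}\calv S_\eps\partial b_r=\lim_{r\ra0}d\,\calv S_\eps b_r\,.
$$
This limit lies in $d\La^k\fg$, since that space is finite dimensional. As $a$ is smooth, $\xi=\lim_{\eps\ra0}\calv S_\eps a$ lies there too.
\end{proof}

\end{document}
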